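\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\II}{{\mathcal{I}}}
\newcommand{\JJ}{{\mathcal{J}}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\U}{{\mathrm{U}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\ee}{{\mathrm{e}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Classification of BPS Gauged Skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cork and Harland classified the solutions of the BPS equations for $\SU(2)$-gauged skyrmions whose target has principal orbit $S^2$. We give a short, self-contained proof of their theorem, in which three of the five families of solutions come from one linear ordinary differential equation. The proof also corrects the statement: the spherical family has flat and hyperbolic members, and spinorial solutions can degenerate along lines. We include a brief proof of the companion theorem for $\U(1)$.
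\end{abstract}

\section{Introduction}

In Skyrme's theory of nuclei \cite{Skyrme}, a static field is a map from space to the 3-sphere, and its degree counts baryons. The degree controls the energy from below \cite{Faddeev}, and one would like to know when this inequality is sharp. Manton \cite{Manton} answered the question for maps between any two riemannian 3-manifolds: a non-constant map saturates the bound only if it is locally an isometry.

Gauged versions of the model have been studied for several groups; see, e.g., \cite{AT,CW,CHW,PT}. Cork and Harland \cite{CH} extended Manton's geometric picture to these theories. They bounded the energy by an equivariant degree and derived two BPS equations for equality. Their main result \cite[Theorem~5.2]{CH} concerns the group $\SU(2)$ acting with principal orbit $S^2$. It sorts the solutions into five families: Dirac monopoles, and spinorial, twisted spinorial, spherical and symplectic solutions. They also classified solutions for $\U(1)$ \cite[Theorem~4.1]{CH}.

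The only proof of the $\SU(2)$ theorem that we know of is the original one. It relies on a description of the linear maps that arise as Hodge stars, from which a trace condition on the curvature is derived. Solutions of full rank are then treated in four cases, each with its own gauge fixing and computation of Lie derivatives. Our purpose is to give a simpler proof. We solve the second BPS equation first, since it does not involve the metric on space. Outside the symplectic case it says that a coframe on a surface evolves by a complex scalar $f$, which obeys a linear equation, and that the rest of the gauge field is the Levi-Civita connection of this coframe. Uniqueness of the Levi-Civita connection then does the work of the trace condition. The spinorial, twisted and spherical solutions are those for which $f$ is constant, a phase, and real, respectively.

We keep several ingredients from \cite{CH}: the abelian gauge, an identity for the norm of the off-diagonal gauge field, the flow that splits space as a product, and the recognition of a torsion-free connection. Reading an $\SU(2)$ connection as a coframe together with a spin connection is standard in Cartan geometry; see \cite{RS} for its use with vortices. No result of \cite{CH} is assumed.

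The published statement needs some amendment. It is local unless a certain flow is complete. It leaves out the analogues of the spherical solutions over flat and hyperbolic surfaces. Its proof also takes the rank of the covariant differential to be constant, and this can fail. We prove the amended theorem under the original hypotheses, give examples of the missing solutions, and describe all solutions of varying rank.

The paper is arranged as follows. Section~\ref{sec:BPS} recalls the BPS equations and proves an elementary lemma. Section~\ref{sec:S1} applies it to $\U(1)$. Section~\ref{sec:S2}, which is independent of Section~\ref{sec:S1}, proves the main result, Theorem~\ref{thm:S2}. Section~\ref{sec:further} deals with the solutions missing from \cite{CH}.

\section{BPS equations for gauged skyrmions}\label{sec:BPS}

\subsection{The equations}

Let $(M,g_M)$ and $(N,g_N)$ be oriented riemannian 3-manifolds with volume forms $V_M$ and $V_N$. We assume that $M$ is connected and write $\star$ for its Hodge star. Let a Lie group $G$ act isometrically on $N$, with Killing fields $\nu(X)_y=\frac{\d}{\d t}\big|_{t=0}\exp(-tX)\cdot y$ for $X\in\g$. We fix a moment map, meaning an equivariant linear map $\mu\colon\g\to\Omega^1N$ such that
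\begin{equation*}
\d\mu(X)=\iota_{\nu(X)}V_N,\qquad \iota_{\nu(X)}\mu(X)=0.
\end{equation*}
The vector field dual to $\mu(X)$ is denoted by $\mu^\sharp(X)$.

The fields are a connection $A$, with curvature $F$, on a principal $G$-bundle $P\to M$, and a section $\phi$ of $P\times_GN$. From them one builds the $TN$-valued 1-form $\d^A\phi=\d\phi-\nu(A)$ and the $TN$-valued 2-forms
\begin{equation*}
\phi^{\ast A}\Sigma(u,v)=\d^A\phi(u)\times\d^A\phi(v),\qquad \phi^{\ast A}\nu=\nu(F),\qquad \phi^{\ast A}\mu^\sharp=\mu^\sharp(F),
\end{equation*}
where $\times$ is the cross product of $N$. The BPS equations of \cite{CH} depend on three real constants $\alpha$, $\beta$, $\gamma$, and read
\begin{gather}
\star\d^A\phi=\phi^{\ast A}\big(\Sigma+3\mu^\sharp\big),\label{BPS1}\\
\phi^{\ast A}\big(\alpha\Sigma+\beta\mu^\sharp+\gamma\nu\big)=0.\label{BPS2}
\end{gather}
By the rank of a solution at a point we mean the rank of $\d^A\phi$.

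\subsection{Recovering the metric}

Let $e$, $\theta^1$, $\theta^2$ be the components of $\d^A\phi$ in an oriented orthonormal frame of $N$. Put $\theta=\theta^1+\ii\theta^2$ and $\omega=\frac\ii2\theta\wedge\bar\theta=\theta^1\wedge\theta^2$. Identifying the tangent space of $N$ with $\R\oplus\C$, we have
\begin{equation}\label{cross}
\d^A\phi=(e,\theta),\qquad \phi^{\ast A}\Sigma=(\omega,\ii e\wedge\theta).
\end{equation}
The rank is 3 exactly where $e\wedge\omega\neq0$. We shall read off $g_M$ from \eqref{BPS1} as follows.

\begin{Lemma}\label{lem:metric}
Let $e$ be a real covector and $\theta\neq0$ a complex covector at a point of $M$, and let $\omega=\frac\ii2\theta\wedge\bar\theta$. Suppose that $\star\theta=\ii\lambda\,e\wedge\theta$ for some $\lambda\in\C$. Then $e\wedge\omega\neq0$, $\lambda$ is real, $\star e=\rho\,\omega$ for some $\rho\in\R$, and
\begin{equation}\label{metric}
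g_M=\lambda^2e^2+\lambda\rho\,\theta\bar\theta.
\end{equation}
Conversely, if $e\wedge\omega\neq0$ and $\lambda$, $\rho$ are real with $\lambda\rho>0$, then both identities for $\star$ hold for the metric \eqref{metric} and the orientation $\lambda\,e\wedge\omega$.
\end{Lemma}

\begin{proof}
We have $0\neq\bar\theta\wedge\star\theta=2\lambda\,e\wedge\omega$. The identities $e\wedge\star\theta=\theta\wedge\star\theta=0$ say that $e$, $\operatorname{Re}\theta$, $\operatorname{Im}\theta$ are orthogonal and that the last two have equal length. So $(se,r\operatorname{Re}\theta,r\operatorname{Im}\theta)$ is an oriented orthonormal coframe for some real $r,s\neq0$. For any such coframe, $\star\theta=\ii s\,e\wedge\theta$ and $\star e=(r^2/s)\,\omega$. This gives both assertions, with $s=\lambda$ and $r^2=\lambda\rho$.
\end{proof}

\section{Solutions with principal orbit $S^1$}\label{sec:S1}

Let $G=\U(1)$, and write $\nu$ and $\mu$ for their values on the generator $1\in\R\cong\g$. As in \cite{CH}, we work on the part of $N$ where neither vanishes. There $\nu$ and $\mu^\sharp$ are orthogonal and commute, so $N$ has local coordinates $(t,x,y)$ with $\nu=\partial_t$ and $\mu^\sharp=\partial_y$. In the oriented orthonormal frame that begins with $\mu^\sharp/|\mu|$ and $\nu/|\nu|$, equation \eqref{cross} turns the BPS equations into
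\begin{gather}
\star\theta=\ii e\wedge\theta,\qquad \star e=\omega+3|\mu|F,\label{U1a}\\
\alpha\,\omega+\beta|\mu|F=0,\qquad \ii\alpha\,e\wedge\theta+\gamma|\nu|F=0.\label{U1b}
\end{gather}
By Lemma~\ref{lem:metric}, the rank is 3 wherever $\theta\neq0$. The coordinate components of $\d^A\phi$ are $\sigma:=\d t-A$, $\d x$ and $\d y$. The first two are linear combinations of $\theta^1$ and $\theta^2$, and $F=-\d\sigma$. So on an open set where $\theta=0$ we have $F=0$, and then $e=0$ by \eqref{U1a}.

It follows that, unless $A$ is flat, there is a point at which $F\neq0$ and $\theta\neq0$. At that point the imaginary part of the second equation in \eqref{U1b} gives $\alpha=0$, and then \eqref{U1b} gives $\beta=\gamma=0$.

Now work near any point of rank 3. Lemma~\ref{lem:metric} gives $3|\mu|F=(\rho-1)\omega$ and $g_M=e^2+\rho\,\theta\bar\theta$ for some function $\rho$. The vector field $Y$ with $\d^A\phi(Y)=\partial_y$ therefore has zero contraction with $\d x$, $\sigma$ and $\d\sigma$, so $x$ and $\sigma$ descend to the local surface of flow lines. Integrating $\sigma$ along the level curves of $x$ in this surface gives coordinates $(\tau,x)$ in which $\sigma=\d\tau-a(\tau,x)\,\d x$. A gauge transformation makes $t\circ\phi=\tau$, and then $A=a(t,x)\,\d x$. Since $\d t\wedge\d x\wedge\d y=\sigma\wedge\d x\wedge\d y\neq0$, the map $\phi$ identifies $M$ locally with $N$, and $e\wedge\omega=V_N$. Finally $|\mu|e=\mu$, so $3F\wedge\mu=(\rho-1)V_N$. This recovers \cite[Theorem~4.1]{CH}.

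\begin{Theorem}\label{thm:S1}
Let $G=\U(1)$, and let $(\phi,A)$ solve \eqref{BPS1} and \eqref{BPS2}, with $\nu$ and $\mu$ non-zero along $\phi$. Unless $\alpha=\beta=\gamma=0$, the connection is flat. On any open set where the rank is less than $3$, both $\d^A\phi$ and $F$ vanish. Near a point of rank $3$ there is a gauge in which $\phi$ identifies $M$ with $N$, the connection obeys $\iota_\nu A=\iota_{\mu^\sharp}A=\mathcal{L}_{\mu^\sharp}A=0$, and
\begin{equation*}
g_M=g_\mu+\big(1+3\star_N(F\wedge\mu)\big)\big(g_N(\d^A\phi,\d^A\phi)-g_\mu\big),\qquad g_\mu=\mu^2/|\mu|^2.
\end{equation*}
\end{Theorem}

\section{Solutions with principal orbit $S^2$}\label{sec:S2}

\subsection{The equations in an abelian gauge}

From now on $G=\SU(2)$ and $N=\II\times S^2$, where $\II$ is an open interval and $S^2$ is the unit sphere in $\su(2)$ for the inner product $(X_1,X_2)=-\frac12\tr(X_1X_2)$. The group acts by conjugation. We orient $T_xS^2$ by the complex structure $X\mapsto xX$, and let $\xi$ be arc length on $\II$. The metric and moment map of \cite[Section~5.1]{CH} are then
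\begin{equation}\label{target}
g_N=\d\xi^2+h^2g_{S^2},\qquad \mu(X)=\eta_1(X,x)\,\d\xi+\eta_2(X,\d x),\qquad \eta_2'-\eta_1=2h^2,
\end{equation}
where $h>0$, $\eta_1$ and $\eta_2$ are functions of $\xi$. (In the notation of \cite{CH}, our choice of coordinate sets $h_1=1$ and $h_2=h$.) With $q:=\eta_2/(2h^2)$, we have
\begin{equation*}
\nu(X)=[x,X],\qquad \mu^\sharp(X)=\eta_1(X,x)\,\partial_\xi+2q\big(X-(X,x)x\big).
\end{equation*}

The section $\phi$ consists of a function $\xi\colon M\to\II$ and a unit section $\Phi$ of the adjoint bundle. The eigenspaces of $\Phi$ split $P\times_G\C^2$ as $L^\ast\oplus L$, and in an adapted gauge
\begin{equation*}
\Phi=\begin{pmatrix}-\ii&0\\0&\ii\end{pmatrix},\qquad
A=\frac12\begin{pmatrix}-\ii b&-\bar\theta\\ \theta&\ii b\end{pmatrix}.
\end{equation*}
Here $D=\d+\ii b$ is a connection on $L^2$ and $\theta$ is a 1-form with values in $L^2$. The remaining gauge freedom is $(\theta,b)\mapsto(\ee^{-\ii\chi}\theta,b+\d\chi)$. Writing $\omega=\frac\ii2\theta\wedge\bar\theta$, we find
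\begin{equation*}
\d^A\Phi=-\ii\begin{pmatrix}0&\bar\theta\\ \theta&0\end{pmatrix},\qquad
F=\frac12(\d b+\omega)\,\Phi+\frac12\begin{pmatrix}0&-\overline{D\theta}\\ D\theta&0\end{pmatrix}.
\end{equation*}
We identify the tangent space of $N$ isometrically with $\R\oplus\C$ by $r\partial_\xi-\ii\left(\begin{smallmatrix}0&\bar z\\ z&0\end{smallmatrix}\right)\mapsto(r,hz)$. Then, using \eqref{cross},
\begin{alignat*}{2}
\d^A\phi&=(\d\xi,\,h\theta),\qquad& \phi^{\ast A}\Sigma&=\big(h^2\omega,\,\ii h\,\d\xi\wedge\theta\big),\\
\phi^{\ast A}\nu&=(0,\,-hD\theta),\qquad& \phi^{\ast A}\mu^\sharp&=\big(\tfrac12\eta_1(\d b+\omega),\,\ii hq\,D\theta\big).
\end{alignat*}
So \eqref{BPS1} is the pair of equations
\begin{gather}
\star\d\xi=h^2\omega+\tfrac32\eta_1(\d b+\omega),\label{A}\\
\star\theta=\ii(\d\xi\wedge\theta+3q\,D\theta),\label{B}
\end{gather}
and \eqref{BPS2} is the pair
\begin{gather}
2\alpha h^2\omega+\beta\eta_1(\d b+\omega)=0,\label{C}\\
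\alpha\,\d\xi\wedge\theta+(\beta q+\ii\gamma)D\theta=0.\label{D}
\end{gather}

\subsection{The five families}\label{sec:families}

We now list the solutions of \cite[Sections~5.2--5.6]{CH} in these variables. Except in the first family, $M=\JJ\times C$, where $\JJ\subset\II$ is an open interval, $C$ is a surface, and $\xi$ is the projection to $\JJ$.

\medskip\noindent
{\bf Dirac monopoles.} These have $\theta=0$, that is, $\d^A\Phi=0$. What is left is the abelian monopole equation $\star\d\xi=\frac32\eta_1\d b$, together with $\beta\eta_1\d b=0$.

\medskip\noindent
{\bf Symplectic solutions.} Here $\alpha=\gamma=0$, the connection $b$ is pulled back from $C$, and $-\d b$ is a symplectic form on $C$. The field $\theta$ is a $\xi$-dependent 1-form on $C$ with $\omega=-\d b$ and $\eta_2D\theta=0$. The metric is $g_M=\d\xi^2+h^2\theta\bar\theta$.

\medskip
The other three families share one ansatz. Let $g_C=\theta_0\bar\theta_0$ be a metric on $C$ with Gauss curvature $K$. Globally, the coframe $\theta_0$ is an isomorphism $TC\to L^2$, so $L^\ast\oplus L$ is a spinor bundle. The Levi-Civita connection form is the unique real 1-form $b$ on $C$ with $\d\theta_0+\ii b\wedge\theta_0=0$, and it satisfies $\d b=-\frac\ii2K\theta_0\wedge\bar\theta_0$. We take this $b$, and
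\begin{equation}\label{ansatz}
\theta=f(\xi)\,\theta_0,\qquad f\colon\JJ\to\C\setminus\{0\}.
\end{equation}
Then $D\theta=(f'/f)\,\d\xi\wedge\theta$ and $\d b=-K|f|^{-2}\omega$. Equations \eqref{D} and \eqref{C} become
\begin{equation}\label{ODE}
(\beta q+\ii\gamma)f'=-\alpha f,\qquad 2\alpha h^2|f|^2=\beta\eta_1\big(K-|f|^2\big).
\end{equation}
Equations \eqref{B} and \eqref{A} become $\star\theta=\ii\lambda\,\d\xi\wedge\theta$ and $\star\d\xi=\rho\,\omega$, with
\begin{equation}\label{lambda}
\lambda=1+3qf'/f,\qquad \rho=h^2+\tfrac32\eta_1\big(1-K|f|^{-2}\big).
\end{equation}

\noindent
{\bf Spinorial solutions.} Here $\alpha=0$, $f=1$ and $\beta\eta_1(K-1)=0$. Thus $A$ is the spin connection plus one half of Clifford multiplication. The metric is
\begin{equation}\label{spinmetric}
g_M=\d\xi^2+\big(h^2+\tfrac32\eta_1(1-K)\big)g_C.
\end{equation}

\noindent
{\bf Twisted spinorial solutions.} Here $\alpha\gamma\neq0$, $\eta_2=0$ on $\JJ$, $f=\ee^{\ii\alpha\xi/\gamma}$ and $2\alpha h^2=\beta\eta_1(K-1)$. The metric is again \eqref{spinmetric}. Gauging away the phase turns $A$ into the spinorial connection plus $\frac{\alpha}{2\gamma}\Phi\,\d\xi$, as in \cite{CH}.

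\medskip\noindent
{\bf Spherical solutions.} Here $\gamma=0$, $\alpha\beta\neq0$, $K$ is constant, and $f$ is a positive solution of \eqref{ODE}. Then $\lambda=1-3\alpha/\beta$ and $\rho=\lambda h^2$, so the metric is
\begin{equation*}
g_M=(1-3\alpha/\beta)^2\big(\d\xi^2+h^2f^2g_C\big).
\end{equation*}
Moving a constant factor between $f$ and $\theta_0$ makes $K$ equal to $1$, $0$ or $-1$. If $K=1$ then $C$ is locally the unit sphere. Since the connection with $f=1$ is then flat, there is a gauge in which $\Phi=x$ and $A=\frac12(f-1)x\,\d x$, as in \cite{CH}.

\medskip
By Lemma~\ref{lem:metric}, the last four families consist of solutions whenever the stated $g_M$ is positive definite and $M$ is suitably oriented.

\subsection{Classification of BPS solutions}

Where the rank is 3, let $Y$ be the vector field with $\d^A\phi(Y)=\partial_\xi$, that is, $\d\xi(Y)=1$ and $\theta(Y)=0$.

\begin{Theorem}\label{thm:S2}
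Let $G=\SU(2)$ and $N=\II\times S^2$, with the data \eqref{target}. Assume that $\eta_1$ has no zeros and that $(\alpha,\beta,\gamma)\neq(0,0,0)$. Let $(\phi,A)$ solve \eqref{BPS1} and \eqref{BPS2}.
\begin{enumerate}\itemsep=0pt
\item[$1.$] At each point, either $\d^A\Phi=0$ or the rank is $3$. In particular, if the rank is nowhere $3$, the solution is a Dirac monopole.
\item[$2.$] Near each point of rank $3$, the solution is spinorial, twisted spinorial, spherical or symplectic. This holds on the whole of $M$ if the rank is $3$ everywhere and $\xi$ maps each maximal flow line of $Y$ onto $\xi(M)$.
\end{enumerate}
\end{Theorem}

We first compare this with \cite[Theorem~5.2]{CH}. The condition on flow lines holds in all four product families, so it is necessary for the global conclusion. Our families are wider than the published ones in three respects. Two are minor: we allow $\beta\neq0$ for the spinorial solutions with $K=1$, and we allow $\eta_2$ to vanish on only part of $\JJ$ for the symplectic solutions. The third is that we allow $K\leq0$ for the spherical solutions, and Section~\ref{sec:hyperbolic} shows that the theorem is false otherwise. By \eqref{ODE}, $K$ has the sign of $1+2\alpha h^2/(\beta\eta_1)$, so we obtain the published spherical family exactly when this quantity is positive.

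\begin{proof}
{\it The rank.} The 3-form $T=\ii\bar\theta\wedge D\theta$ has real part $\d\omega$. At a point where $\d\xi\wedge\omega=0$, wedging \eqref{B} and \eqref{D} with $\bar\theta$ gives
\begin{equation*}
|\theta|^2V_M=3qT,\qquad (\beta q+\ii\gamma)T=0.
\end{equation*}
Suppose that $\theta\neq0$ there. Then $q\neq0$, and $T$ is real and non-zero. Hence $\d\omega\neq0$ at the point, and $\beta=\gamma=0$. But then $\alpha\neq0$, and \eqref{C} says that $\omega$ vanishes identically. This contradiction proves part~1.

{\it Separation of variables.} Near a point of rank 3, the flow of $Y$ identifies $M$ with a product $\JJ\times C$, where $C$ lies in a level set $\{\xi=\xi_0\}$ and $Y=\partial_\xi$. Under the condition on flow lines, this product is all of $M$. Parallel transport along the flow gives a gauge with $b(Y)=0$. Now $\theta$ and $b$ are $\xi$-dependent 1-forms on $C$. We write a prime for $\partial_\xi$, and $\d_C$ for the differential along $C$.

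If $\alpha=\gamma=0$ then $\beta\eta_1\neq0$, so \eqref{C} and \eqref{D} say that $\d b=-\omega$ and $\eta_2D\theta=0$. Contracting the first of these with $Y$ gives $b'=0$. By \eqref{A} and \eqref{B}, Lemma~\ref{lem:metric} applies with $\lambda=1$ and $\rho=h^2$. The solution is therefore symplectic.

Otherwise, put $c=\beta q+\ii\gamma$, which depends only on $\xi$. The two components of \eqref{D} are
\begin{equation}\label{split}
c\,\theta'=-\alpha\theta,\qquad c\,(\d_C\theta+\ii b\wedge\theta)=0.
\end{equation}
The function $c$ has no zero in $\JJ$, because a zero would force $\gamma=0$ and $\alpha\theta=0$. So the first equation integrates to
\begin{equation*}
\theta=f(\xi)\,\theta_0,\qquad f(\xi)=\exp\left(-\int_{\xi_0}^{\xi}\frac{\alpha}{c}\right),
\end{equation*}
with $\theta_0$ independent of $\xi$. The second equation now reads $\d_C\theta_0+\ii b\wedge\theta_0=0$. Thus for every $\xi$, the form $b$ is the Levi-Civita connection form of the same coframe $\theta_0$. By uniqueness it does not depend on $\xi$. So the solution has the form \eqref{ansatz} and satisfies \eqref{ODE}.

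{\it The three families.} By Lemma~\ref{lem:metric}, the metric is given by \eqref{metric} and \eqref{lambda}, and $\lambda=1-3\alpha q/c$ is real. The last condition says that $\alpha\gamma q=0$.
\begin{itemize}\itemsep=0pt
\item If $\alpha=0$, then $f=1$ and the solution is spinorial.
\item If $\alpha\neq0$ and $\gamma\neq0$, then $q=0$ and $f=\ee^{\ii\alpha(\xi-\xi_0)/\gamma}$. Absorbing a constant phase in $\theta_0$, we see that the solution is twisted spinorial.
\item If $\alpha\neq0$ and $\gamma=0$, then $c=\beta q$ is real and non-zero, so $\beta\neq0$ and $f>0$. The second equation in \eqref{ODE} expresses $K$, a function on $C$, in terms of $\xi$ alone. So $K$ is constant and the solution is spherical.\qedhere
\end{itemize}
\end{proof}

\begin{Remark}
The hypothesis on $\eta_1$ can be dropped. It was needed only for $\alpha=\gamma=0$, since for $\alpha\neq0$ it follows on $\JJ$ from \eqref{ODE}. So let $\alpha=\gamma=0$. Then $b'=0$ and $\omega'=0$ hold where $\eta_1\neq0$, because $\d b=-\omega$ there. They also hold where $\eta_2\neq0$, by the argument following \eqref{split}. By \eqref{target} these two sets have dense union in $\JJ$, so $\d b+\omega$ is pulled back from $C$. If $\eta_1$ is non-zero somewhere in $\JJ$, this form vanishes and the solution is symplectic. If not, $\eta_2$ has at most one zero, so $D\theta=0$ and the solution is spinorial.
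\end{Remark}

\section{Further solutions}\label{sec:further}

This section is not needed for the proof of Theorem~\ref{thm:S2}. It describes two kinds of solution that do not appear in \cite{CH}.

\subsection{Flat and hyperbolic surfaces}\label{sec:hyperbolic}

Let $C$ have constant curvature $K=0$ or $K=-1$. Take $\gamma=0$, $\beta=-2\alpha\neq0$, $\II=\JJ=(1,\infty)$ and
\begin{equation*}
h=\xi,\qquad \eta_1=\xi^2+K,\qquad \eta_2=\xi\big(\xi^2+K\big),\qquad f=\sqrt{\xi^2+K}.
\end{equation*}
Then $\eta_1>0$, and \eqref{target} and \eqref{ODE} hold. So \eqref{ansatz} is a solution for the metric
\begin{equation*}
g_M=\tfrac{25}{4}\big(\d\xi^2+\xi^2\big(\xi^2+K\big)g_C\big).
\end{equation*}
The gauge-invariant forms $\omega$ and $\d b$ distinguish it, even locally, from every solution listed in \cite{CH}. Indeed, $\d\omega\neq0$ here, while $\omega$ is closed in all families except the spherical one. For a spherical solution with $K=1$, the form $\d b$ is a negative multiple of $\omega$, while here it is a non-negative multiple. These solutions are lost in \cite{CH} at the step where a real constant, which is our $K$, is normalised to $1$.

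\subsection{Solutions of varying rank}

Take the round target, with $\II=(0,\pi)$, $h=\sin\xi$, $\eta_1=-1$ and $\eta_2=-\frac12\sin2\xi$, and let $\alpha=\beta=0$ and $\gamma=1$. On $M=\II\times\C$ set
\begin{gather*}
\theta=z\,\ee^{-|z|^2}\d z,\qquad b=\ii(\bar z\,\d z-z\,\d\bar z),\\
g_M=\d\xi^2+\Big(6+\big(\sin^2\xi-\tfrac32\big)|z|^2\ee^{-2|z|^2}\Big)\d z\,\d\bar z.
\end{gather*}
This metric is smooth and positive definite. We have $D\theta=0$ and $\d b=-2\ii\,\d z\wedge\d\bar z$, from which \eqref{A}--\eqref{D} follow. The rank is 1 on the line $z=0$ and 3 elsewhere. Off that line the solution is spinorial, and $g_C=\theta\bar\theta$ has a cone point like those of the metrics that Baptista associates with vortices \cite{Baptista}. The usual argument for the zeros of a vortex \cite{JT} shows that the rank can vary in no other way.

\begin{Proposition}\label{prop:rank}
In the setting of Theorem~{\rm\ref{thm:S2}}, suppose that the rank is $3$ somewhere but not everywhere. Then $\alpha=\beta=0$, and the rank is $3$ off a closed one-dimensional submanifold $Z$. Near each point of $Z$ there is a gauge in which $\theta$ and $b$ are pulled back from a Riemann surface, on which $\theta$ is a holomorphic $L^2$-valued $1$-form with an isolated zero.
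\end{Proposition}

\begin{proof}
Let $Z=\{\theta=0\}$. By Theorem~\ref{thm:S2}, its complement $W$ is the set of points of rank 3, and on $W$ we have $|\d\xi|=1/|\lambda|$ with $\lambda$ equal to $1$ or $1-3\alpha/\beta$. Hence $\d\xi\neq0$ on $\overline W$. Since $M$ is connected, $Z\cap\overline W$ is non-empty; let $p$ be any of its points. At $p$ we have $\omega=0$, so \eqref{A} gives $\eta_1\d b\neq0$, and \eqref{C} gives $\beta=0$. Then \eqref{C} on $W$ gives $\alpha=0$. So $\gamma\neq0$, and $D\theta=0$ and $\star\theta=\ii\,\d\xi\wedge\theta$ hold throughout $M$.

In particular $\theta$ is orthogonal to $\d\xi$, so near $p$ we may use $\nabla\xi/|\nabla\xi|^2$ in place of $Y$. As before we obtain a product $\JJ\times C$, with $C$ a disc through $p$, on which $\theta'=0$ and $\d_C\theta+\ii b\wedge\theta=0$. By Lemma~\ref{lem:metric}, $\theta$ has type $(1,0)$ for the complex structure that $g_M$ induces on $C$. Writing $\theta=s\,\d z$, we get $\bar\partial s+\ii b^{0,1}s=0$. So $\ee^us$ is holomorphic for any local solution of $\bar\partial u=\ii b^{0,1}$. It is not identically zero, because $p\in\overline W$, and so its zeros are isolated. Thus near $p$ the set $Z$ is a single flow line, and $b'=0$ by continuity from $W$. It follows that $\overline W$ is open. Hence $\overline W=M$, and the description applies at every point of $Z$.
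\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:S2} and Proposition~\ref{prop:rank} together give the local form, at every point, of every $\SU(2)$ solution with target $\II\times S^2$ and $(\alpha,\beta,\gamma)\neq(0,0,0)$. In full rank the second BPS equation determines the form of the fields. The first supplies the metric and the single condition $\alpha\gamma\eta_2=0$.

Two questions remain. Our method says nothing when $\alpha=\beta=\gamma=0$, since the second equation is then empty, and that case is also excluded in \cite{CH}. It would also be good to know which closed manifolds carry solutions of varying rank. For spinorial solutions with compact space and target, Cork and Harland showed that $C$ must be a sphere. Their argument applies the Gauss--Bonnet theorem to $g_C$, so cone points may allow other surfaces and higher degrees.

\end{document}
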